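\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Snn}{\mathbb{S}_{\mathrm{nn}}^{M-1}}
\newcommand{\abs}[1]{|{#1}|}
\newcommand{\norm}[1]{\|{#1}\|}
\newcommand{\ip}[2]{\langle{#1},{#2}\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\title{Dimension-free test sets for erasure-robust group frames}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A numerically erasure-robust frame (NERF) stays well conditioned when a prescribed number of its vectors are deleted. Fickus, Jasper, Mixon and Peterson showed that if a frame for $\R^M$ is invariant under signed permutations, then its NERF bounds can be estimated from its inner products with the points of an $\eps$-net of size $\exp(\calO(\eps^{-2}\log^2M))$. Later entropy estimates reduce this to $M^{\calO(1/\eps)}$. We begin by showing that no net does better. We then replace the net by an explicit set of step functions of size $\exp(\calO(\eps^{-1}\log^3(1/\eps)))$, a bound that does not involve the dimension. This set is determined by one row of the frame matrix, and it gives every NERF bound to within $\eps^2$ times the redundancy. A set of size polylogarithmic in $M$ does the same for all invariant frames at once. The proof approximates the distribution of the frame coefficients of an extremal vector instead of the vector itself. We close with running times, and with the exact number of erasures that the examples of Fickus et al.\ can tolerate.
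\end{abstract}

\section{Introduction}

Let $2\leq M\leq N$, and let $\Phi=[\varphi_1\ \cdots\ \varphi_N]$ be a real $M\times N$ matrix whose columns form a \textit{unit norm tight frame}, so that $\norm{\varphi_n}=1$ for all $n$ and $\Phi\Phi^*=\frac NM\mathrm{I}$. We call such a frame \textit{invariant} if every $M\times M$ signed permutation matrix permutes its vectors up to sign. For $0\leq K\leq N$ and $x\in\R^M$, let $\alpha_K(x)$ and $\beta_K(x)$ be the sums of the $K$ smallest and the $K$ largest of the numbers $\abs{\ip{x}{\varphi_n}}^2$. The \textit{optimal NERF bounds} of $\Phi$ are
\[
\alpha_K:=\min_{\norm{x}=1}\alpha_K(x),\qquad \beta_K:=\max_{\norm{x}=1}\beta_K(x).
\]
Thus $[\alpha_K,\beta_K]$ is the smallest interval containing the spectrum of $\Phi_\calK^{}\Phi_\calK^*$ for every $K$-column submatrix $\Phi_\calK$. These numbers measure how stably a signal can be recovered when only $K$ of its $N$ frame coefficients survive.

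Numerically erasure-robust frames were introduced by Fickus and Mixon~\cite{FM}, and Wang~\cite{Wang} showed that Gaussian frames can withstand any fixed erasure rate below one. For a given matrix, however, direct computation of the bounds involves $\binom NK$ submatrices. A natural shortcut is to pick a finite \textit{test set} $\Psi$ of unit vectors and compute
\[
\alpha_{K,\Psi}:=\min_{\psi\in\Psi}\alpha_K(\psi),\qquad \beta_{K,\Psi}:=\max_{\psi\in\Psi}\beta_K(\psi).
\]
For an invariant frame, $\Psi$ may be taken inside the set $\Snn$ of nonnegative, nondecreasing unit vectors. We say that $\Psi\subseteq\Snn$ is an \textit{$\eps$-net} if each $x\in\Snn$ has $\ip{x}{\psi}^2\geq1-\eps^2$ for some $\psi\in\Psi$. Fickus, Jasper, Mixon and Peterson~\cite{FJMP} proved that every $\eps$-net gives
\begin{equation}
\label{eq.relative}
\frac{\alpha_{K,\Psi}-\eps^2B}{1-\eps^2}\leq\alpha_K\leq\alpha_{K,\Psi},\qquad
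\beta_{K,\Psi}\leq\beta_K\leq B,\qquad
B:=\min\Bigl\{\frac NM,\frac{\beta_{K,\Psi}}{1-\eps^2}\Bigr\},
\end{equation}
and in particular
\begin{equation}
\label{eq.additive}
\alpha_{K,\Psi}-\eps^2\tfrac NM\leq\alpha_K\leq\alpha_{K,\Psi},\qquad
\beta_{K,\Psi}\leq\beta_K\leq\beta_{K,\Psi}+\eps^2\tfrac NM.
\end{equation}
Their main result~\cite[Theorem~6]{FJMP} supplies an explicit net which, for large $M$, has $\exp(\calO(\eps^{-2}\log^2M))$ points. They single out the reduction of this number as the main obstacle to further progress.

Smaller nets have since appeared in other subjects. Andoni, Nguyen, Nikolov, Razenshteyn and Waingarten~\cite{ANNRW} discretize an arbitrary symmetric norm with $M^{\calO(\eps^{-1}\log(1/\eps))}$ sorted vectors, by rounding both the values and their multiplicities. The entropy estimates for monotone vectors of Flammarion, Mao and Rigollet~\cite{FMR} give $\eps$-nets of size $M^{\calO(1/\eps)}$. Inserting the latter into~\eqref{eq.relative} yields the best earlier bound that we know.

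The purpose of this paper is to remove the dimension from this count. Our main result, Theorem~\ref{thm.main}, obtains~\eqref{eq.additive} for every $K$ from an explicit test set with
\[
\abs{\Psi}\leq\exp\bigl(C\eps^{-1}\log^3(1/\eps)\bigr),
\]
where $C$ is an absolute constant. Relative to $M^{\calO(1/\eps)}$, the factor $\log M$ in the exponent has become $\log^3(1/\eps)$. The set is read off from the first row of $\Phi$, with no optimization. If the test set must be chosen before the frame is seen, then for fixed $\eps$ a power of $\log M$ suffices. The theorem also gives the finer estimates~\eqref{eq.relative}, with a dimension-free count, whenever $K/N$ is bounded away from $0$ and $1$.

The closest precedent for a dimension-free result is due to De, Diakonikolas and Servedio~\cite{DDS}, who approximate certain extremal constants of Rademacher sums in time $2^{\mathrm{poly}(1/\eps)}$. In our terms, their work concerns the vertices of the cube, for which the small entries of $x$ contribute a nearly Gaussian term. This fails for general invariant frames, and we use a compound Poisson term instead. Poisson approximation is an established tool for shrinking search spaces; see Daskalakis and Papadimitriou~\cite{DP} and Li and Yuan~\cite{LY}. We also borrow geometric quantization and its quadratic error bound from~\cite{FJMP}, the rounding of multiplicities from~\cite{ANNRW}, and H\'ajek's idea~\cite{Hajek} of comparing permutation statistics with independent sums in mean square. The main new step is Lemma~\ref{lem.sparse}, which uses Carath\'eodory's argument to reduce the number of distinct entries of a vector while incurring only a second-order error.

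In the next section we restate the problem probabilistically and show that nets need $M^{c/\eps}$ points. Section~3 develops the compound Poisson model. In Section~4 we construct the test sets and prove the main result. Section~5 treats computational cost and revisits the examples of~\cite{FJMP}.

\section{Estimating NERF bounds with test sets}

From now on $\Phi$ is invariant. Tightness gives
\begin{equation}
\label{eq.complement}
\beta_K(x)=\tfrac NM\norm{x}^2-\alpha_{N-K}(x),
\end{equation}
so it is enough to study lower bounds, provided we allow all $0\leq K\leq N$. Fix $K$, and let $q:=1-K/N$ be the erasure rate.

Consider the random vector $\xi:=\pm\sqrt M\varphi_n$, where the index and the sign are uniform and independent. Its law is invariant under signed permutations, $\norm{\xi}^2=M$, and $\E\xi\xi^*=\mathrm{I}$. By symmetry, these facts remain true after conditioning on the orbit of $\xi$ under signed permutations. For a real random variable $X$, define
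\[
G_X(t):=\E\min\{X^2,t\},\qquad A(X):=\sup_{t\geq0}\,\bigl(G_X(t)-qt\bigr).
\]
If $0\leq c_1\leq\dots\leq c_N$, then $\sum_n\min\{c_n,t\}-(N-K)t\leq c_1+\dots+c_K$, with equality at $t=c_K$ (at $t=0$ when $K=0$). Hence
\begin{equation}
\label{eq.variational}
\tfrac MN\alpha_K(x)=A(\ip{x}{\xi}),
\end{equation}
which is a form of the Rockafellar--Uryasev formula~\cite{RU}. If $X$ and $\tilde X$ have second moments at most one, then the Cauchy--Schwarz inequality gives
\begin{equation}
\label{eq.lipschitz}
\abs{A(X)-A(\tilde X)}\leq\E\abs{X^2-\tilde X^2}\leq2\bigl(\E(X-\tilde X)^2\bigr)^{1/2}.
\end{equation}

We need two elementary facts. The first, which also underlies~\cite[Theorem~1]{FJMP}, is that perturbing a minimizer has only a quadratic cost. The second is that for small erasure rates, the last standard basis vector $e_M$ is nearly extremal.

\begin{lemma}
\label{lem.basic}
\textup{(a)} If $\norm{x}=1$ and $\alpha_K(x)=\alpha_K$, then $\alpha_K(v)\leq\alpha_K\norm{v}^2+\frac NM\norm{v-x}^2$ for all $v\in\R^M$.

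\textup{(b)} We have $\alpha_K(e_M)\leq\alpha_K+\sqrt{2q}\,\frac NM$.
\end{lemma}

\begin{proof}
For (a), let $\calK$ index the $K$ smallest values of $\abs{\ip{x}{\varphi_n}}$. The matrix $Q=\Phi_\calK^{}\Phi_\calK^*-\alpha_K\mathrm{I}$ is positive semidefinite, has norm at most $\frac NM$, and satisfies $x^*Qx=0$. Thus $Qx=0$, and
$\alpha_K(v)\leq\norm{\Phi_\calK^*v}^2=\alpha_K\norm{v}^2+(v-x)^*Q(v-x)$.

For (b), take any unit vector $x$ and write $\ip{x}{\xi}^2=\sum_ix(i)^2\xi(i)^2+V$. For $i\neq j$, symmetry gives $\E\xi(i)^2\xi(j)^2=(M-\E\xi(1)^4)/(M-1)\leq1$. By sign invariance,
\[
\E V^2=2\sum_{i\neq j}x(i)^2x(j)^2\,\E\xi(i)^2\xi(j)^2\leq2.
\]
Let $\Omega$ be the event that the random index lies in a given set of size $N-K$. It has probability $q$, and $\E[\xi(i)^2 1_\Omega]\leq\frac MN\beta_{N-K}(e_i)=\frac MN\beta_{N-K}(e_M)$ for every $i$. Therefore
$\E[\ip{x}{\xi}^21_\Omega]\leq\frac MN\beta_{N-K}(e_M)+\sqrt{2q}$. Now maximize over $x$ and $\Omega$ and use~\eqref{eq.complement}.
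\end{proof}

Before going further, we check that a better choice of net could not accomplish our goal. The proof is a standard packing argument.

\begin{theorem}
\label{thm.nets}
Let $0<\eps\leq\frac1{12}$, $p=\lfloor\frac1{12\eps}\rfloor$, $M\geq4p$ and $J=\lfloor\log_4(M/p)\rfloor$. Every $\eps$-net for $\Snn$ has at least $\frac\eps2\rme^{Jp/8}$ points. Moreover, any finite $\Psi\subseteq\Snn$ that satisfies~\eqref{eq.relative} with $K=M$ for all invariant frames is an $\eps$-net.
\end{theorem}

\begin{proof}
Given bits $b_{j,i}\in\{0,1\}$ for $0\leq j<J$ and $0\leq i<p$, form a vector that has, for each $(j,i)$, a block of $4^j$ entries equal to
\[
\frac{2^{-j}}{2\sqrt{Jp}}\Bigl(1+\frac{i+b_{j,i}}p\Bigr).
\]
Order the blocks by decreasing $j$ and then by increasing $i$, and pad with initial zeros to reach length $M$. The result is nonnegative and nondecreasing, with norm at most one. By Hoeffding's inequality and greedy selection, there are at least $\rme^{Jp/8}$ bit strings with pairwise Hamming distances at least $Jp/4$. Their vectors are at least $\frac1{4p}\geq3\eps$ apart. Each such vector $x$ lies within $\eps$ of $\ip{x}{\psi}\psi$ for some $\psi$ in the net. For a fixed $\psi$, the corresponding numbers $\ip{x}{\psi}\in[0,1]$ are at least $\eps$ apart, so there are at most $2/\eps$ of them. This proves the first claim.

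For the second, take $x\in\Snn$ and let $\Phi$ consist of $M$ copies of its orbit. This frame is tight, since its frame operator commutes with all signed permutations. Here $\beta_M=M$, while the rearrangement inequality gives $\beta_M(\psi)=M\ip{x}{\psi}^2$ for $\psi\in\Snn$. So~\eqref{eq.relative} forces $\ip{x}{\psi}^2\geq1-\eps^2$ for some $\psi\in\Psi$.
\end{proof}

In particular, for small $\eps$ and $M\geq\eps^{-2}$, every net has at least $M^{c/\eps}$ points, which matches the upper bound from~\cite{FMR}. A much smaller test set must therefore be far from some points of $\Snn$. This need not matter, because~\eqref{eq.variational} depends on $x$ only through the law of $\ip{x}{\xi}$.

\section{Compound Poisson models of frame coefficients}

In this section and the next, $C$ denotes an absolute constant that may change from line to line. We fix $0<\eta\leq\eta_0$, where $\eta_0\leq\frac1{100}$ is a sufficiently small absolute constant, and put
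\begin{equation}
\label{eq.parameters}
\lambda:=\log(1/\eta),\qquad T:=\eta^{-3},\qquad\delta:=\eta^{60}=T^{-20}.
\end{equation}
We will allow errors of size $C\eta^2$. In view of Lemma~\ref{lem.basic}(b), \textit{we assume $q\geq\eta^4$ in all remaining lemmas}. If $\E X^2\leq1$, the supremum defining $A(X)$ is then attained in $[0,1/q]\subseteq[0,T^2]$.

We first express $G_X$ in terms of $\chi_X(u):=\E\cos(uX)$. For a continuously differentiable function $F$ on $[T^{-2},T]$, let
\[
I_t(F):=\frac4\pi\int_{T^{-2}}^T\frac{\sin(u\sqrt t)}u\Bigl(\frac{F(u)}u\Bigr)'\rmd u,\qquad
\norm{F}_*:=\max_{T^{-2}\leq u\leq T}\Bigl(\frac{\abs{F(u)}}{u^2}+\frac{\abs{F'(u)}}u\Bigr).
\]
The functional $I_t$ is linear. Since $\int_{T^{-2}}^T\rmd u/u=9\lambda$, it satisfies
\begin{equation}
\label{eq.I}
\abs{I_t(F)}\leq12\lambda\norm{F}_*.
\end{equation}

\begin{lemma}
\label{lem.fourier}
If $X$ and $\tilde X$ have second moments at most one and $0\leq t\leq T^2$, then
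\[
\abs{G_X(t)-G_{\tilde X}(t)}\leq\abs{I_t(\chi_X-\chi_{\tilde X})}+10\eta^3.
\]
\end{lemma}

\begin{proof}
Let $a=\sqrt t$. Fourier inversion gives
\[
\max\{a^2-s^2,0\}=\frac4\pi\int_0^\infty\frac{\sin(au)-au\cos(au)}{u^3}\cos(su)\,\rmd u.
\]
Subtracting this from its value at $s=0$ and integrating by parts, we obtain
\[
\min\{s^2,t\}=\frac4\pi\int_0^\infty\frac{\sin(au)}u\Bigl(\frac{1-\cos(su)}u\Bigr)'\rmd u.
\]
The derivative in the integrand has magnitude at most $\min\{\frac32s^2,2\abs{s}/u\}$, and $\abs{\sin(au)}/u\leq\min\{T,1/u\}$. We may thus set $s=X$ and take expectations under the integral. The range $u<T^{-2}$ contributes at most $\frac6{\pi T}$ in magnitude, and the range $u>T$ at most $\frac8{\pi T}$. Hence $\abs{G_X(t)-I_t(1-\chi_X)}\leq5\eta^3$, and likewise for $\tilde X$.
\end{proof}

We now define the model. All measures below are finitely supported on $(0,\infty)$ and, except for differences, nonnegative. We write $\abs{\mu}$ for the total mass of $\mu$. For $s>0$ and $u\geq0$, let
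\[
\ell_s(u):=\frac1M\sum_{m=1}^M\frac{1-\cos(us\xi(m))}{s^2},\qquad
\Lambda_\mu(u):=\int\ell_s(u)\,\rmd\mu(s).
\]
These random functions depend only on the orbit of $\xi$. Because $\norm{\xi}^2=M$,
\begin{equation}
\label{eq.ell}
0\leq\ell_s(u)\leq\tfrac12u^2,\qquad\abs{\ell_s'(u)}\leq u,
\end{equation}
and $\Lambda_\mu$ obeys the same bounds when $\abs{\mu}\leq1$. For $y\in\R^M$, put
\[
X_{y,\mu}:=\ip{y}{\xi}+\sum_s\sum_{m=1}^Ms\,\xi(m)(\Pi_{s,m}^+-\Pi_{s,m}^-),
\]
where the $\Pi_{s,m}^\pm$ are Poisson variables of mean $\mu(\{s\})/(2Ms^2)$, independent of each other and of $\xi$. Conditioning on $\xi$ shows that
\begin{equation}
\label{eq.model}
\E X_{y,\mu}^2=\norm{y}^2+\abs{\mu},\qquad
\chi_{X_{y,\mu}}(u)=\E\bigl[\cos(u\ip{y}{\xi})\,\rme^{-\Lambda_\mu(u)}\bigr].
\end{equation}
The following crude estimate lets us make very small changes to the exponent.

\begin{lemma}
\label{lem.crude}
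Let $\norm{y}^2+\abs{\mu}\leq1$ and $\E W^2\leq1$. Suppose that $\chi_W(u)=\E[\cos(u\ip{y}{\xi})\rme^{-\Gamma(u)}]$ on $[T^{-2},T]$, where $\Gamma$ is a nonnegative smooth function determined by the orbit of $\xi$. Then
\[
\abs{A(W)-A(X_{y,\mu})}\leq48\lambda T^3\,\E\norm{\Gamma-\Lambda_\mu}_*+10\eta^3.
\]
In particular, the left side is $\calO(\eta^2)$ if $\E\norm{\Gamma-\Lambda_\mu}_*=\calO(T^{-4})$.
\end{lemma}

\begin{proof}
Let $H=\rme^{-\Gamma}-\rme^{-\Lambda_\mu}$. Then $\abs{H}\leq\abs{\Gamma-\Lambda_\mu}$ and $H'=-(\Gamma-\Lambda_\mu)'\rme^{-\Gamma}-\Lambda_\mu'H$, so~\eqref{eq.ell} gives $\norm{H}_*\leq(1+T^2)\norm{\Gamma-\Lambda_\mu}_*$. Multiplication by $\cos(u\ip{y}{\xi})$ increases this norm by a factor of at most $1+T\abs{\ip{y}{\xi}}$. The conditional mean of that factor, given the orbit of $\xi$, is at most $1+T$. Thus $\norm{\chi_W-\chi_{X_{y,\mu}}}_*\leq4T^3\E\norm{\Gamma-\Lambda_\mu}_*$, and we conclude by~\eqref{eq.I} and Lemma~\ref{lem.fourier}.
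\end{proof}

For a nonnegative vector $z$, let $\mu_z$ be the measure that assigns mass $s^2\,\#\{m:z(m)=s\}$ to each $s>0$, so that $\abs{\mu_z}=\norm{z}^2$. The next result says that the model accurately describes entries that are small and that occupy only a small fraction of the coordinates.

\begin{lemma}
\label{lem.poisson}
Let $y,z\in\R^M$ have disjoint supports and $\norm{y+z}\leq1$. If every nonzero entry of $z$ lies in $[\frac1{\delta\sqrt M},\delta]$, then $z$ has at most $\delta^2M$ nonzero entries, and
\[
\abs{A(\ip{y+z}{\xi})-A(X_{y,\mu_z})}\leq C\eta^2.
\]
\end{lemma}

\begin{proof}
Let $x=y+z$ and let $S$ be the support of $z$. The bound $\abs{S}\leq\delta^2M$ follows from $\norm{z}\leq1$.

Independently of $\xi$, choose a random map $\rho$ from $\{1,\dots,M\}$ to itself as follows. Its restriction to the complement of $S$ is a uniform injection. Its values on $S$ are uniform, and independent of each other and of that injection. Call $i$ \textit{bad} if $\rho(i)=\rho(j)$ for some $j\in S\setminus\{i\}$. Each $i$ is bad with probability at most $\abs{S}/M\leq\delta^2$. On the remaining indices $\rho$ is injective, so it agrees there with a permutation $\pi$, which we choose as a function of $\rho$. With further independent uniform signs $\sigma_i$, put
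\[
V:=\sum_ix(i)\sigma_i\xi(\pi(i)),\qquad W:=\sum_ix(i)\sigma_i\xi(\rho(i)).
\]
By invariance, $V$ has the law of $\ip{x}{\xi}$. Averaging first over the signs and then over $\xi$ gives $\E W^2=\norm{x}^2\leq1$ and
\[
\E(V-W)^2=2\sum_ix(i)^2\Pr(\pi(i)\neq\rho(i))\leq2\delta^2.
\]
So $\abs{A(V)-A(W)}\leq3\delta$ by~\eqref{eq.lipschitz}.

Given $\xi$, the terms of $W$ indexed by $S$ are independent of each other and of the remaining sum. They have characteristic functions $1-a_i(u)$, where $a_i:=z(i)^2\ell_{z(i)}$. The remaining sum has the conditional law of $\ip{y}{U\xi}$ for a uniform signed permutation $U$. Since the $a_i$ depend only on the orbit of $\xi$, it follows that
\[
\chi_W(u)=\E\Bigl[\cos(u\ip{y}{\xi})\prod_{i\in S}(1-a_i(u))\Bigr].
\]
On $[0,T]$ we have $0\leq a_i\leq\frac12\delta^2T^2\leq\frac12$. Hence $\Gamma:=-\sum_{i\in S}\log(1-a_i)$ is nonnegative there, and by~\eqref{eq.ell},
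\[
\abs{\Gamma'-\Lambda_{\mu_z}'}=\Bigl|\sum_{i\in S}\frac{a_ia_i'}{1-a_i}\Bigr|\leq\delta^2T^2u.
\]
Integrating from $0$ gives $\norm{\Gamma-\Lambda_{\mu_z}}_*\leq2\delta^2T^2\leq T^{-4}$, and Lemma~\ref{lem.crude} applies.
\end{proof}

\section{Constructing test sets of step functions}

Our test vectors will take their nonzero values, before normalization, in a set $\calL$ of geometrically spaced \textit{levels}. We single out the \textit{middle} levels $\calM$, to which Lemma~\ref{lem.poisson} applies:
\[
\calL:=\{\rme^{-l\eta}:l=0,1,2,\dots\}\cap\bigl[\tfrac\eta{\sqrt M},1\bigr],\qquad
\calM:=\calL\cap\bigl[\tfrac1{\delta\sqrt M},\delta\bigr].
\]
The other levels lie in two intervals of logarithmic lengths $60\lambda$ and $61\lambda$, so
\begin{equation}
\label{eq.outer}
\abs{\calL\setminus\calM}\leq123\lambda/\eta.
\end{equation}
Only the number of middle levels grows with $M$. We show first that any one vector needs few of them, and then that these can be taken from a short list. Both steps use the functions $k_0(w):=(1-\cos w)/w^2$ and $k_1(w):=(\sin w)/w$, which enter through
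\begin{equation}
\label{eq.kernels}
\frac{\ell_s(u)}{u^2}=\frac1M\sum_m\xi(m)^2k_0(us\abs{\xi(m)}),\qquad
\frac{\ell_s'(u)}u=\frac1M\sum_m\xi(m)^2k_1(us\abs{\xi(m)}).
\end{equation}
They extend smoothly to $w=0$, and for $w\geq0$ they satisfy
\begin{equation}
\label{eq.decay}
\abs{k_0(w)}+\abs{k_1(w)}+\abs{k_1'(w)}\leq\frac C{1+w},\qquad\abs{k_0'(w)}\leq\frac C{(1+w)^2}.
\end{equation}

For the first step we impose a small number of linear conditions on a measure $\nu$. Most of them keep $\Lambda_\nu$ within a small relative error of $\Lambda_\mu$. Four more cancel the first-order effect of that error.

\begin{lemma}
\label{lem.sparse}
Let $\mu$ be a measure on $\calM$ with $\norm{y}^2+\abs{\mu}\leq1$. There is a measure $\nu$ on $\calM$ with at most $5500\lambda^2/\eta$ atoms such that $\abs{\nu}=\abs{\mu}$ and $A(X_{y,\nu})\leq A(X_{y,\mu})+C\eta^2$.
\end{lemma}

\begin{proof}
We may assume $\mu\neq0$. Write $Y=\ip{y}{\xi}$, $\Lambda=\Lambda_\mu$ and $f_\nu(t)=G_{X_{y,\nu}}(t)-qt$. We first show that for any $t_0,t_1,t_2,t_3\in[0,T^2]$, there is a $\nu$ with the required mass and number of atoms such that
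\begin{equation}
\label{eq.four}
\abs{f_\nu(t_i)-f_\mu(t_i)}\leq C_1\eta^2,\qquad i=0,1,2,3,
\end{equation}
where $C_1>0$ is absolute. We choose the $t_i$ at the end.

\textit{Step 1: choosing $\nu$.}
Put $\kappa:=\eta/\lambda$ and $\tau(s):=\delta+\mu((0,s])$, so that $\delta\leq\tau\leq2$. Call $s\in\calM$ \textit{heavy} if $\tau(s)>2\tau(\delta s)$. Let $s_1$ be the smallest heavy level and $s_{i+1}$ the smallest heavy level that is at least $s_i/\delta$, for as long as these exist. Then $\tau(s_i)>2^i\delta$, so the sequence has at most $\log_2(2/\delta)\leq88\lambda$ terms. The intervals $[s_i,s_i/\delta)$ cover the heavy levels, and each contains at most $61\lambda/\eta$ levels. Thus there are at most $5368\lambda^2/\eta$ heavy levels.

Next, divide $\calM$ into classes of consecutive levels according to the value of $\lfloor\kappa^{-1}\log\tau(s)\rfloor$. There are at most $63\lambda^2/\eta$ classes. Call a level \textit{pinned} if it is heavy, or if it is the smallest or largest member of its class. Consider the nonnegative measures $\nu$ on $\calM$ satisfying
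\begin{align}
\label{eq.pinned}
\nu((0,s])&=\mu((0,s])&&\text{for all pinned }s,\\
\label{eq.linear}
I_{t_i}\bigl(\E[\cos(uY)\rme^{-\Lambda}(\Lambda_\nu-\Lambda)]\bigr)&=0&&\text{for }i=0,1,2,3.
\end{align}
These are at most $5500\lambda^2/\eta$ linear equations in the masses of $\nu$. They force $\abs{\nu}=\abs{\mu}$, because the largest middle level is pinned. The solutions therefore form a compact polytope, which contains $\mu$. Let $\nu$ be a vertex. It has no more atoms than there are equations, since otherwise a nonzero solution of the homogeneous system would be supported on its atoms, and we could move in both directions along it.

\textit{Step 2: comparing the exponents.}
Let $D(s):=(\nu-\mu)((0,s])$. We claim that
\begin{equation}
\label{eq.D}
\abs{D(s)}\leq4\kappa\,\tau(\delta s)\qquad\text{for all }s>0.
\end{equation}
At a heavy level, $D(s)=0$. At any other $s\in\calM$, let $s_-\leq s\leq s_+$ be the extreme members of its class. By~\eqref{eq.pinned}, both $\nu((0,s])$ and $\mu((0,s])$ lie between $\mu((0,s_-])$ and $\mu((0,s_+])$. So
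\[
\abs{D(s)}\leq\tau(s_+)-\tau(s_-)\leq(\rme^\kappa-1)\tau(s)\leq4\kappa\,\tau(\delta s).
\]
The claim follows for all $s$, since $D$ starts at zero, changes only at middle levels, and $\tau$ is nondecreasing.

For $b>0$ and $j\in\{0,1\}$, split the integral $\int k_j(bs)\,\rmd(\nu-\mu)(s)$ at $s=1/(\delta b)$, and integrate by parts on the lower range. By~\eqref{eq.decay}, the upper range and the boundary term contribute at most $C\delta$. On the lower range, \eqref{eq.D} gives $\abs{D}\leq4\kappa\tau(1/b)$. Hence
\[
\Bigl|\int k_j(bs)\,\rmd(\nu-\mu)(s)\Bigr|
\leq C\delta+4\kappa\,\tau(1/b)\int_0^{1/\delta}\abs{k_j'(w)}\,\rmd w
\leq C\delta+C\kappa\lambda^j\int k_0(bs)\,\rmd\mu(s).
\]
The last step uses~\eqref{eq.decay}, the bound $\kappa\lambda\leq1$, and the fact that $k_0$ is nonnegative and at least $\frac13$ on $[0,1]$. Now take $b=u\abs{\xi(m)}$ for each $m$ with $\xi(m)\neq0$, and sum as in~\eqref{eq.kernels}. Writing $\Delta:=\Lambda_\nu-\Lambda$, we find that for every value of $\xi$,
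\begin{equation}
\label{eq.Delta}
\abs{\Delta}\leq C\omega,\qquad u\abs{\Delta'}\leq C\lambda\omega,\qquad\text{where }\omega(u):=\kappa\Lambda(u)+\delta u^2.
\end{equation}

\textit{Step 3: the second-order error.}
Let $H:=\rme^{-\Lambda}(\rme^{-\Delta}-1+\Delta)$ and $F(u):=\E[\cos(uY)H(u)]$. By~\eqref{eq.model} and~\eqref{eq.linear},
\[
I_{t_i}(\chi_{X_{y,\nu}}-\chi_{X_{y,\mu}})=I_{t_i}(F).
\]
Let $0<u\leq T$. Since $\eta_0$ is small, \eqref{eq.Delta} gives $\abs{\Delta}\leq\frac12\Lambda+1$. Using also $\Lambda\leq\frac12u^2$ and $\delta T^2\leq\kappa$, we get
\[
\omega^2\rme^{-\Lambda+\abs{\Delta}}\leq C\bigl(\kappa^2\Lambda^2\rme^{-\Lambda/2}+\delta^2u^4\bigr)\leq C\kappa^2\min\{1,u^2\}.
\]
Taylor's theorem now gives $\abs{H}\leq\frac12\Delta^2\rme^{-\Lambda+\abs{\Delta}}\leq C\kappa^2\min\{1,u^2\}$. From $H'=-\Lambda'H+\Delta'\rme^{-\Lambda}(1-\rme^{-\Delta})$ we similarly obtain
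\[
\abs{H'}\leq u\abs{H}+\abs{\Delta'}\abs{\Delta}\rme^{-\Lambda+\abs{\Delta}}\leq C\lambda\kappa^2u.
\]
As $\E\abs{Y}\leq1$ and $\min\{1,u^2\}\leq u$, these bounds imply $\norm{F}_*\leq C\lambda\kappa^2$. By~\eqref{eq.I}, $\abs{I_{t_i}(F)}\leq C\lambda^2\kappa^2=C\eta^2$. Lemma~\ref{lem.fourier} then yields~\eqref{eq.four}.

\textit{Step 4: choosing the $t_i$.}
Put $\gamma:=C_1\eta^2$, which we may assume is at most $\frac12$. The function $f_\mu$ is continuous and concave, with $f_\mu(0)=0$ and $f_\mu(t)\leq1-qt$. Let it attain its maximum $a=A(X_{y,\mu})\geq0$ at $t_0$. Let $[t_1,t_3]$ be the set of $t\geq0$ where $f_\mu(t)\geq a-2\gamma$, and let $t_2$ be its midpoint. Then $t_3\leq2/q\leq T^2$, so we can take $\nu$ as in~\eqref{eq.four}.

We have $t_0<t_3$ and $f_\nu(t_3)\leq a-\gamma\leq f_\nu(t_0)$. Since $f_\nu$ is concave, $f_\nu\leq a-\gamma$ on $[t_3,\infty)$. If $t_1>0$, the same argument applies on $[0,t_1]$. On $[t_1,t_3]$, concavity first gives $f_\nu\geq a-3\gamma$, and then
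\[
f_\nu(t)\leq2f_\nu(t_2)-f_\nu(2t_2-t)\leq2(a+\gamma)-(a-3\gamma)=a+5\gamma.
\]
Thus $A(X_{y,\nu})\leq a+5\gamma$.
\end{proof}

Lemma~\ref{lem.sparse} does not say where the atoms of $\nu$ lie. A given frame, however, can distinguish only boundedly many levels. To make this precise, consider the following function of the first row of $\Phi$:
\[
h(s):=\E\frac{\xi(1)^2}{1+s\abs{\xi(1)}}=\frac MN\sum_{n=1}^N\frac{\varphi_n(1)^2}{1+s\sqrt M\abs{\varphi_n(1)}}\in[0,1].
\]

\begin{lemma}
\label{lem.levels}
If $s,\tilde s>0$ and $\abs{h(s)-h(\tilde s)}\leq\delta$, then $\E\norm{\ell_s-\ell_{\tilde s}}_*\leq CT^{-4}$.
\end{lemma}

\begin{proof}
Let $T^{-2}\leq u\leq T$ and $j\in\{0,1\}$, and consider the function $w\mapsto k_j(uw)$. By~\eqref{eq.decay}, it has magnitude at most $CT^{-4}$ for $w\geq T^6$. For $0\leq w\leq T^6$, its derivative has magnitude at most $CT\leq CT^{13}(1+w)^{-2}$. Hence for $0\leq a\leq b$,
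\[
\abs{k_j(ua)-k_j(ub)}\leq CT^{13}\Bigl(\frac1{1+a}-\frac1{1+b}\Bigr)+CT^{-4}.
\]
Suppose $s\leq\tilde s$, and use this in~\eqref{eq.kernels} with $a=s\abs{\xi(m)}$ and $b=\tilde s\abs{\xi(m)}$. The resulting bound does not depend on $u$. Since all entries of $\xi$ have the same law, its expectation is $CT^{13}(h(s)-h(\tilde s))+CT^{-4}\leq CT^{-4}$.
\end{proof}

We can now write down the test sets. Group the middle levels by the value of $\lfloor h(s)/\delta\rfloor$, and call the largest member of each group its \textit{representative}. Let $\calB_\Phi$ consist of these representatives together with $\calL\setminus\calM$. Put
\[
L:=\lfloor6000\lambda^2/\eta\rfloor,\qquad n_b:=\lceil\delta/b^2\rceil\quad(b\in\calL).
\]
For $\calB\subseteq\calL$, let $\Psi_\eta(\calB)\subseteq\Snn$ be the set of all $\hat\psi/\norm{\hat\psi}$, where $\hat\psi\in\R^M$ is nondecreasing, $0<\norm{\hat\psi}\leq1$, and
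\begin{itemize}
\item $\hat\psi$ takes at most $L$ distinct nonzero values, all of which lie in $\calB$;
\item each such value $b$ occurs a multiple of $n_b$ times.
\end{itemize}
Since $n_bb^2\geq\delta$, each value has at most $1/\delta$ possible nonzero multiplicities. Therefore
\begin{equation}
\label{eq.count}
\abs{\Psi_\eta(\calB)}\leq\bigl(1+\abs{\calB}/\delta\bigr)^L.
\end{equation}
The polytope in Lemma~\ref{lem.sparse} is used only in the analysis, and is not needed to list these vectors. We have arrived at our main result.

\begin{theorem}
\label{thm.main}
There are absolute constants $c,C>0$ such that the following hold for every $0<\eps\leq\frac12$, every $M\geq2$, and every unit norm tight frame $\{\varphi_n\}_{n=1}^N$ for $\R^M$ that is invariant under signed permutations. Let $\eta=c\eps$.
\begin{enumerate}
\item[\textup{(a)}] The set $\Psi=\Psi_\eta(\calB_\Phi)$ has at most $\exp(C\eps^{-1}\log^3(1/\eps))$ members, and for all $0\leq K\leq N$,
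\[
\alpha_{K,\Psi}-\eps^2\tfrac NM\leq\alpha_K\leq\alpha_{K,\Psi},\qquad
\beta_{K,\Psi}\leq\beta_K\leq\beta_{K,\Psi}+\eps^2\tfrac NM.
\]
\item[\textup{(b)}] The same estimates hold for $\Psi=\Psi_\eta(\calL)$, which does not depend on the frame and has at most $(\eps^{-1}\log(2M))^{C\eps^{-1}\log^2(1/\eps)}$ members.
\item[\textup{(c)}] Let $0<\theta\leq\frac12$. If either set is built with $\eps\sqrt{\theta/2}$ in place of $\eps$, then it satisfies~\eqref{eq.relative} whenever $\theta N\leq K\leq(1-\theta)N$.
\end{enumerate}
\end{theorem}

\begin{proof}
By~\eqref{eq.outer} we have $\abs{\calB_\Phi}\leq C/\delta$, while $\abs{\calL}\leq1+\eta^{-1}\log(\sqrt M/\eta)$. Both cardinality bounds now follow from~\eqref{eq.count}. Since $\Psi_\eta(\calB_\Phi)\subseteq\Psi_\eta(\calL)$, the estimates in (b) follow from those in (a). By~\eqref{eq.complement}, to prove (a) it suffices to find, for each $K$, some $\psi\in\Psi_\eta(\calB_\Phi)$ with
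\begin{equation}
\label{eq.goal}
\alpha_K(\psi)\leq\alpha_K+C\eta^2\tfrac NM,
\end{equation}
and then to take $c$ small. The set contains $e_M$, because $1\in\calL\setminus\calM$ and $n_1=1$. So Lemma~\ref{lem.basic}(b) settles the case $q<\eta^4$, and we assume $q\geq\eta^4$.

By invariance, some $x\in\Snn$ has $\alpha_K(x)=\alpha_K$. Form $v$ by setting the first $\lfloor\delta^2M\rfloor$ entries of $x$ to zero and rounding every other entry down to the nearest member of $\calL\cup\{0\}$. The squares of those first entries sum to at most $\delta^2$. Each other entry is either smaller than $2\eta/\sqrt M$ or changes by at most an $\eta$ fraction of itself. Thus $\norm{v}\leq1$ and $\norm{v-x}^2\leq\delta^2+4\eta^2+\eta^2\leq6\eta^2$. With $a:=\frac MN\alpha_K\in[0,1]$, Lemma~\ref{lem.basic}(a) and~\eqref{eq.variational} give
\[
A(\ip{v}{\xi})\leq a\norm{v}^2+6\eta^2.
\]
Write $v=y+z$, where $z$ consists of the entries of $v$ that lie in $\calM$. Lemmas~\ref{lem.poisson} and~\ref{lem.sparse} provide a measure $\nu$ on $\calM$, of mass $\norm{z}^2$ and with at most $5500\lambda^2/\eta$ atoms, such that
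\[
A(X_{y,\nu})\leq a\norm{v}^2+C\eta^2.
\]

We now turn $\nu$ back into a vector. Move each atom to the representative of its group. Then round the mass at each representative $b$ down to a multiple of $n_bb^2$, and call the result $\tilde\nu$. Since $n_bb^2\leq\delta+b^2\leq2\delta$ for $b\in\calM$, the lost mass is at most $2L\delta$. By Lemma~\ref{lem.levels} and~\eqref{eq.ell},
\[
\E\norm{\Lambda_{\tilde\nu}-\Lambda_\nu}_*\leq CT^{-4}+3L\delta\leq CT^{-4}.
\]
So Lemma~\ref{lem.crude} gives $A(X_{y,\tilde\nu})\leq A(X_{y,\nu})+C\eta^2$. By construction, $\tilde\nu$ is the measure of a list of middle levels in which each $b$ occurs a multiple of $n_b$ times. The squares of these levels are at least $1/(\delta^2M)$ and sum to at most one, so the list has at most $\lfloor\delta^2M\rfloor$ terms. We can therefore place it in the coordinates that were set to zero at the start. This gives a vector $\tilde z$ with $\mu_{\tilde z}=\tilde\nu$ whose support is disjoint from that of $y$. Applying Lemma~\ref{lem.poisson} again,
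\[
A(\ip{y+\tilde z}{\xi})\leq a\norm{v}^2+C\eta^2.
\]

By~\eqref{eq.outer}, $y+\tilde z$ has at most $L$ distinct nonzero values, and all lie in $\calB_\Phi$. For each nonzero value $b$ of $y$, set at most $n_b-1$ of its occurrences to zero so that a multiple of $n_b$ remain. As $(n_b-1)b^2<\delta$, this moves the vector by at most $\sqrt{L\delta}$. Let $\hat\psi$ be the sorted result. Then
\[
1\geq\norm{\hat\psi}^2\geq\norm{v}^2-3L\delta\geq\tfrac12,
\]
so $\psi:=\hat\psi/\norm{\hat\psi}$ belongs to $\Psi_\eta(\calB_\Phi)$. Invariance, \eqref{eq.lipschitz} and the bound $\sqrt{L\delta}\leq\eta^2$ give $\frac MN\alpha_K(\hat\psi)\leq a\norm{\hat\psi}^2+C\eta^2$. Dividing by $\norm{\hat\psi}^2$ proves~\eqref{eq.goal}.

For (c), we first show that $\beta_K-\alpha_K\geq\frac\theta2\frac NM$. Let $x,x'$ be a uniformly random orthonormal basis of the span of $e_1$ and $e_2$, and put $d_n=\ip{x}{\varphi_n}^2-\ip{x'}{\varphi_n}^2$. The mean of $\abs{d_n}$ is $\frac2\pi(\varphi_n(1)^2+\varphi_n(2)^2)$, so some choice of basis has $\sum_n\abs{d_n}\geq\frac4\pi\frac NM$. Tightness gives $\sum_nd_n=0$. The sum of the $K$ largest $d_n$ is thus a concave function of $K$ that vanishes at $0$ and $N$ and has maximum at least $\frac2\pi\frac NM$. In the stated range it is at least $\frac{2\theta}\pi\frac NM$. It is also at most $\beta_K-\alpha_K$, which proves the claim.

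Consequently, with $\eps\sqrt{\theta/2}$ in place of $\eps$, the errors in (a) and (b) are at most $\eps^2(\beta_K-\alpha_K)$. Hence $\beta_{K,\Psi}\geq(1-\eps^2)\beta_K$ and $\alpha_{K,\Psi}\leq(1-\eps^2)\alpha_K+\eps^2\beta_K$. Together with $\beta_K\leq\frac NM$, these give~\eqref{eq.relative}.
\end{proof}

For small $\eps$, the set in (a) is smaller than every $\eps$-net as soon as $\log M\geq C\log^3(1/\eps)$, by Theorem~\ref{thm.nets}. That theorem also shows that, for the frame-independent set, some restriction on $K$ in (c) is unavoidable.

\section{Computational cost and examples}

We count operations on real numbers, and write $R=\abs{\Psi_\eta(\calB_\Phi)}$. Evaluating $h$ at all levels takes $\calO(N\abs{\calL})$ operations, and forming the partial sums of the entries of each $\varphi_n$ takes $\calO(MN)$. After that, an inner product with a test vector, stored as a list of steps, takes only $\calO(L)$ operations. Sorting then gives $\alpha_{K,\Psi}$ and $\beta_{K,\Psi}$ for all $K$ in a further $\calO(RN(L+\log N))$ operations. For fixed $\eps$, the whole deterministic computation thus costs $\calO((M+\log N)N)$. This is the order of the cost of a single net point in~\cite{FJMP}.

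Invariant frames can be far too large to list, since one orbit may have $2^{M-1}M!$ vectors up to sign. Randomization avoids this. Suppose the frame is given by generators of its $P$ orbits and the number of frame vectors in each. From these data we can evaluate $h$, sample $\xi$, and compute $\alpha_K(e_M)$ by sorting $PM$ weighted numbers. If $q<\eps^4$, then $\alpha_K(e_M)$ is within $2\eps^2\frac NM$ of $\alpha_K$ by Lemma~\ref{lem.basic}(b). Otherwise,
\[
\tfrac MN\alpha_K(\psi)=\max_{0\leq t\leq\eps^{-4}}\Bigl(\int_0^t\Pr(\ip{\psi}{\xi}^2>s)\,\rmd s-qt\Bigr).
\]
The Dvoretzky--Kiefer--Wolfowitz inequality~\cite{Massart} states that the empirical distribution function of $n$ independent samples has uniform error greater than $\gamma$ with probability at most $2\rme^{-2n\gamma^2}$. Take $\gamma=\eps^6$ and $n=\lceil\eps^{-12}\log(200R)\rceil$. With probability at least $0.99$, the empirical version of the above maximum is then accurate to within $\eps^2$ for all $R$ test vectors. So for fixed $\eps$, any $\alpha_K$ or $\beta_K$ can be estimated to within $2\eps^2\frac NM$, with this probability, in $\calO(PM\log(PM))$ operations. This count does not involve $N$.

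These are asymptotic statements. The constant $c$ in Theorem~\ref{thm.main} is effective, but we have not computed it, and our parameters are much too wasteful for the examples of~\cite{FJMP}, where $M\leq10$. One quantity estimated there, the least $K$ for which every $K$ frame vectors span, can instead be found exactly by a sign-flipping argument of Littlewood--Offord type.

\begin{theorem}
\label{thm.span}
Let $\Phi$ consist of the signed permutations, distinct up to sign, of a unit vector with exactly $k\leq M/2$ nonzero entries. Then $\alpha_K>0$ if and only if $K>(1-\frac kM)N$.
\end{theorem}

\begin{proof}
We must show that the maximum of $\Pr(\ip{x}{\xi}=0)$ over $x\neq0$ is $1-\frac kM$. This value is attained at $e_M$. Let $x$ have $s\geq1$ nonzero entries, and let $p_j$ be the probability that the supports of $x$ and $\xi$ share exactly $j$ indices. If they share one index, the inner product is nonzero. If they share more, flipping the sign of one shared entry shows that it vanishes with conditional probability at most $\frac12$. Hence $\Pr(\ip{x}{\xi}=0)\leq\frac12(1+p_0-p_1)$. This suffices if $p_0=0$. Otherwise $p_0\leq1-\frac kM$ and
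\[
\frac{p_1}{p_0}=\frac{sk}{M-s-k+1}\geq\frac k{M-k},
\]
so $p_0-p_1\leq p_0\frac{M-2k}{M-k}\leq1-\frac{2k}M$, as needed.
\end{proof}

For the three larger examples in~\cite[Section~5]{FJMP}, this gives the following values.
\[
\begin{array}{ccccc}
M&k&N&K\text{ certified in \cite{FJMP}}&\text{least possible }K\\
\hline
6&3&80&61&41\\
8&4&560&399&281\\
10&5&4032&2883&2017
\end{array}
\]

\section*{Conclusions and future work}

Covering the sorted unit vectors requires polynomially many points in the dimension. Estimating the NERF bounds of an invariant frame to a fixed fraction of its redundancy requires only boundedly many explicit test vectors. Several questions remain. Our lower bound concerns nets, so we do not know whether the dependence on $\eps$ in Theorem~\ref{thm.main} is close to optimal, or whether a frame-independent test set for~\eqref{eq.additive} must grow with $M$ at all. It would also be useful to have constants small enough for computation, and an analogous result for the symmetry group of the simplex, where independent sign changes are not available.

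\end{document}
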